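\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pe}{P_e^{\mathrm{MAP}}}
\newcommand{\iid}{\textit{i.i.d.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{A Short Proof of Error Probability Polarization for Lossless Analog Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuan, Yao, Li, Zhang, Wang, Tong and Ma showed that the Hadamard transform of an \iid\ nonsingular source polarizes the error probability of maximum a posteriori (MAP) estimation. They deduced that partial Hadamard matrices with successive cancellation (SC) decoding attain the Wu--Verd\'u limit of lossless analog compression. This paper gives a short proof of both results. On the polarization paths where an associated erasure probability vanishes, a mutual information martingale keeps the error probability away from 1. A Littlewood--Offord bound then forces it to 0, and a minimum distance bound gives the speed. No entropy power inequality, differential entropy or Fisher information is needed. The argument also removes all three regularity conditions of the original theorem, and improves the decay in the block length $N$ from superpolynomial to $2^{-N^\beta}$ for every $\beta<1/2$.
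\end{abstract}

\section{Introduction}

\subsection{Related Works}
Lossless analog compression asks how many linear measurements are needed to recover $N$ \iid\ samples of a real source $X$ exactly, with high probability. For a mixture of a discrete and an absolutely continuous distribution, Wu and Verd\'u \cite{WV} identified the optimal measurement rate as the R\'enyi information dimension (RID) $d(X)$. Their matrices are random, as are the spatially coupled matrices of Donoho \textit{et al.} \cite{DJM}.

Ar\i kan's polarization \cite{Ari09,Ari10} suggests using rows of the Hadamard matrix $\mathsf{H}_n$ instead, where $N=2^n$. Write $\mathbf{Y}=\mathsf{H}_n\mathbf{X}$. For finitely supported integer sources, Haghighatshoar \textit{et al.} \cite{HAT} used a discrete entropy power inequality (EPI) to show that most of the entropies $H(Y_k|Y^{k-1})$ tend to 0. For mixed sources, Haghighatshoar and Abbe \cite{HA} proved that the conditional RID evolves like the erasure probability of a binary erasure channel. A related construction is due to Li \textit{et al.} \cite{LMK}. Small conditional RID alone, however, does not make $Y_k$ predictable from $Y^{k-1}$.

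This gap was closed by Yuan \textit{et al.} \cite{Yuan}. Writing $\mu_d$ and $\mu_c$ for the discrete and continuous components of the source, they assume
\begin{equation}\label{eq:conditions}
\text{1) }\E X^2<\infty,\qquad \text{2) }\mu_d\text{ has finite support},\qquad \text{3) }h(\mu_c)<\infty,\ J(\mu_c)<\infty,
\end{equation}
where $h$ is differential entropy and $J$ is Fisher information. Their Theorem III.1 states, for all $\lambda>0$ and $\beta\in(0,1/2)$, that the MAP error probability of $Y_k$ given $Y^{k-1}$ is at most $2^{-\lambda n}$ for a limiting fraction $1-d(X)$ of the indices, and at least $1-2^{-2^{\beta n}}$ for a limiting fraction $d(X)$. Their Theorem IV.1 concludes that SC decoding has error probability $O(N^{-p})$, for every $p>0$, at any rate above $d(X)$. The proof follows the discrete and continuous components of each conditional distribution separately. It combines two discrete EPIs, a hitting time estimate, a chain rule for mixed entropy and a growth bound for Fisher information.

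To our knowledge, that is the only previous proof. Later work on continuous sources, over $\R$ \cite{MYYZ} and over compact groups \cite{SGKW}, also rests on entropy jump inequalities and concerns different limit statements.

\subsection{Contributions}
We work with the error probability itself and never decompose a conditional distribution. Attach to each sample a label that reveals its value if that value lies in a fixed finite set, and is an erasure otherwise. Along a random path of the polarization tree, let $Q_n$ be the MAP error probability. Let $e_n$ be the probability that the labels and $Y^{k-1}$ fail to determine $Y_k$ by linear algebra. On the paths where $e_n\to0$, the proof has three parts.
\begin{itemize}
\item \emph{$Q_n$ stays away from 1.} If $Y_k$ is predictable with the labels but nearly unpredictable without them, it carries much information about them. This information is a nonnegative martingale, so it is bounded along almost every path.
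\item \emph{Therefore $Q_n\to0$.} A long run of upper transforms adds many independent variables, and drives any error probability above a fixed $\delta>0$ close to 1. If $Q_n\ge\delta$ infinitely often, such a run eventually starts at one of these times.
\item \emph{The convergence is fast.} A block of transforms containing $w$ lower transforms tolerates fewer than $2^{w-1}$ wrong guesses, so it raises $Q_n$ to the power $2^{w-1}$, up to a constant factor.
\end{itemize}
This proves both theorems of \cite{Yuan}, with a better rate and without \eqref{eq:conditions}.

The individual tools are known. The tree process comes from \cite{Ari09}, and we use it in the notation of \cite{Yuan}. Our martingale extends the entropy martingale of \cite{HAT} to mixed sources. The erasure recursion is the rank computation of \cite{HA}. The first part uses a Fano inequality of the type in \cite{HV}, and the second uses Erd\H{o}s's antichain argument \cite{Erd} with the symmetrization familiar from concentration function bounds \cite{Rog}. The third adapts the use of kernel distances in \cite{KSU,BGS}, followed by Tal's argument \cite{Tal} for the rate of polarization \cite{AT}. What we add is the label martingale and the observation that its boundedness alone forces absorption.

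\subsection{Notations and Paper Outline}
We write $[N]=\{1,\dots,N\}$ and $x^k=(x_1,\dots,x_k)$, with $x^0$ empty. Boldface denotes a whole vector, and $x_{S}$ is its restriction to an index set $S$. The conditional distribution of $U$ given $V$ is $\langle U|V\rangle$. Logarithms have base 2.

Section \ref{sec:prelim} collects definitions and standard facts. Section \ref{sec:polar} states the polarization theorem and reduces it to an absorption theorem. Section \ref{sec:SC} derives the compression result, and Section \ref{sec:absorb} proves the absorption theorem. Section \ref{sec:concl} concludes. The Appendix contains the standard rate argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nonsingular Sources}
A real random variable $X$ is \emph{nonsingular with continuous weight $\rho$} if $P_X=\rho\mu_c+(1-\rho)\mu_d$, where $\mu_c$ is an absolutely continuous and $\mu_d$ a discrete probability measure. R\'enyi \cite{Ren} proved that then
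\[
d(X):=\lim_{q\to\infty}\frac{H(\lfloor qX\rfloor)}{\log q}=\rho
\]
whenever $H(\lfloor X\rfloor)<\infty$, in particular whenever $\E X^2<\infty$. We state our results in terms of $\rho$, so this fact serves only to match them with \cite{Yuan}.

\subsection{MAP Estimation and Conditional Copies}
Let $U$ be a real random variable and $V$ a random vector. Put $m(V)=\max_u\P(U=u|V)$. The MAP error probability is
\[
\Pe(U|V):=1-\E\,m(V)=\P(U\neq U^*(V)),
\]
where $U^*(V)$ is a maximizer. It can be chosen measurably, because every atom of a distribution is a quantile of rational order. When there is no atom, any choice errs with probability 1. This agrees with the convention of \cite{Yuan} that the estimator fails in that case.

A \emph{copy of $U$ given $V$} is a variable $\widetilde U$ drawn from $\langle U|V\rangle$ with fresh randomness, and likewise for vector-valued $U$. Thus $(\widetilde U,V)$ has the law of $(U,V)$, and given $V$ the copy is independent of all previously defined variables. The probability $\P(U=\widetilde U|V)$ is the sum of the squared masses of the conditional atoms, so it lies between $m(V)^2$ and $m(V)$. By Jensen's inequality,
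\begin{equation}\label{eq:copy}
\big(1-\Pe(U|V)\big)^2\le\P(U=\widetilde U)\le1-\Pe(U|V).
\end{equation}

\subsection{Standard Facts}
Besides the strong law of large numbers and the data processing inequality for relative entropy, we use three textbook results.
\begin{enumerate}
\item A nonnegative martingale converges almost surely (a.s.) to a finite limit \cite{Dur}.
\item L\'evy's zero--one law: for a filtration $\{\mathcal F_n\}$ and an event $E\in\sigma(\bigcup_n\mathcal F_n)$, we have $\P(E|\mathcal F_n)\to\mathbf 1_E$ a.s.\ \cite{Dur}.
\item Sperner's theorem: a family of subsets of a $t$-element set, none containing another, has at most $\binom{t}{\lfloor t/2\rfloor}$ members \cite{Spe}. This number is at most $2^t/\sqrt{t+1}$.
\end{enumerate}

\section{Polarization of the MAP Error Probability}\label{sec:polar}
Let $N=2^n$, let $\mathsf B_n$ be the bit-reversal permutation matrix, and set
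\[
\mathsf H_n=\mathsf B_n\left(\frac1{\sqrt2}\begin{bmatrix}1&1\\1&-1\end{bmatrix}\right)^{\otimes n}.
\]
Let $\mathbf X$ consist of $N$ \iid\ samples of $X$. Define $\mathbf Y=\mathsf H_n\mathbf X$ and $Q_n(k)=\Pe(Y_k|Y^{k-1})$.

\begin{theorem}[Polarization]\label{thm:main}
Let $X$ be any nonsingular source with continuous weight $\rho$. For $\beta\in(0,1/2)$, put
\[
\mathcal D_n=\{k\in[N]:Q_n(k)\le2^{-2^{\beta n}}\},\qquad
\mathcal C_n=\{k\in[N]:Q_n(k)\ge1-2^{-2^{\beta n}}\}.
\]
Then
\[
\lim_{n\to\infty}\frac{|\mathcal D_n|}{N}=1-\rho,\qquad \lim_{n\to\infty}\frac{|\mathcal C_n|}{N}=\rho.
\]
The first limit also holds if the threshold in $\mathcal D_n$ is replaced by $2^{-\lambda n}$, for any $\lambda>0$.
\end{theorem}
\textbf{Remark: }Under \eqref{eq:conditions} we have $\rho=d(X)$, so this contains \cite[Theorem III.1]{Yuan}.

The next three subsections introduce the tree process, the erasure process and the absorption theorem. Section \ref{sec:mainproof} combines them.

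\subsection{The Tree Process}
Split $\mathbf x\in\R^{2N}$ into halves $\mathbf x',\mathbf x''$. The transforms $\mathbf y=\mathsf H_{n+1}\mathbf x$, $\mathbf y'=\mathsf H_n\mathbf x'$ and $\mathbf y''=\mathsf H_n\mathbf x''$ satisfy
\begin{equation}\label{eq:rec}
y_{2k-1}=\frac{y'_k+y''_k}{\sqrt2},\qquad y_{2k}=\frac{y'_k-y''_k}{\sqrt2},\qquad k\in[N].
\end{equation}
In particular, $y^{2k}$ is an invertible linear function of $((y')^k,(y'')^k)$.

For $W=\langle U|V\rangle$, write $\Pe(W)=\Pe(U|V)$. With $(U,V),(U',V')$ \iid, the upper and lower transforms of $W$ are
\[
W^0=\Big\langle\frac{U+U'}{\sqrt2}\,\Big|\,V,V'\Big\rangle,\qquad
W^1=\Big\langle\frac{U-U'}{\sqrt2}\,\Big|\,\frac{U+U'}{\sqrt2},V,V'\Big\rangle.
\]
For a binary word $b$, we obtain $W^b$ by applying these from left to right. Suppose $b$ is the $\ell$-digit binary expansion of $k-1$. Let $M=2^\ell$, and let $(U_i,V_i)$, $i\in[M]$, be \iid\ with the law of $(U,V)$. Induction with \eqref{eq:rec} gives
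\begin{equation}\label{eq:block}
W^b=\langle L_k|L^{k-1},\mathbf V\rangle,\qquad \mathbf L=\mathsf H_\ell\mathbf U,
\end{equation}
up to an invertible change of the conditioning variable, which does not affect $\Pe$.

Let $B_1,B_2,\dots$ be independent fair bits and $\mathcal F_n=\sigma(B_1,\dots,B_n)$. Put $K_0=1$ and $K_{n+1}=2K_n-1+B_{n+1}$, so that $K_n$ is uniform on $[N]$. Any array of numbers $a_n(k)$ defines a process $a_n:=a_n(K_n)$. In particular, by \eqref{eq:block},
\[
Q_n=\Pe(W_n),\qquad\text{where } W_n=\langle X\rangle^{B_1\cdots B_n}.
\]

The following form of the fast polarization lemma \cite{AT,Tal} turns convergence into a rate.

\begin{proposition}\label{prop:rate}
Let $T_n\in[0,1]$ be a process. Suppose that for each $\ell\ge1$ there is a constant $c_\ell$ such that, for all $n$,
\[
T_{n+\ell}\le c_\ell\,T_n^{\,2^{w-1}},\qquad\text{where } w=B_{n+1}+\dots+B_{n+\ell}.
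\]
Let $\beta\in(0,1/2)$. Then a.s.\ on $\{T_n\to0\}$, we have $T_n\le2^{-2^{\beta n}}$ for all large $n$.
\end{proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\subsection{Polarization of the Erasure Probability}
\begin{definition}[Pivot]
An index $k\in[N]$ is a \emph{pivot} of $S\subseteq[N]$ if there is an $\mathbf x\in\R^N$, vanishing outside $S$, whose transform $\mathbf y=\mathsf H_n\mathbf x$ has $y^{k-1}=0$ and $y_k\ne0$.
\end{definition}

\begin{proposition}\label{prop:pivot}
Let $S\subseteq[2N]$ have halves $S',S''$, both regarded as subsets of $[N]$. Then $2k-1$ is a pivot of $S$ if and only if $k$ is a pivot of at least one of $S',S''$. Likewise, $2k$ is a pivot of $S$ if and only if $k$ is a pivot of both. Consequently, if the binary expansion of $k-1$ has $w$ ones, every set with pivot $k$ has at least $2^w$ elements.
\end{proposition}
\begin{IEEEproof}
Let $\mathbf x$ vanish outside $S$. By \eqref{eq:rec}, $y^{2k-2}=0$ means $(y')^{k-1}=(y'')^{k-1}=0$. Subject to this, $y'_k$ and $y''_k$ can be chosen separately. Each ranges over $\R$ if $k$ is a pivot of its half, and is 0 otherwise. Their sum can be nonzero exactly when at least one is free. They can have zero sum and nonzero difference exactly when both are free. The last claim follows by induction on $n$, since the empty set has no pivot.
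\end{IEEEproof}

Fix a countable set $\Lambda\subset\R$, and regard the positions in $S=\{i\in[N]:X_i\notin\Lambda\}$ as erased. The \emph{erasure process of $\Lambda$} is defined by $e_n(k)=\P(k\text{ is a pivot of }S)$. The halves of $S$ are independent, so Proposition \ref{prop:pivot} gives
\begin{equation}\label{eq:erasure}
e_0=\P(X\notin\Lambda),\qquad
e_{n+1}=\begin{cases}2e_n-e_n^2,&B_{n+1}=0,\\ e_n^2,&B_{n+1}=1.\end{cases}
\end{equation}
This is a bounded martingale with $|e_{n+1}-e_n|=e_n(1-e_n)$. Hence it converges a.s.\ to a limit $e_\infty\in\{0,1\}$, and $\P(e_\infty=1)=e_0$.

A step with $B_{n+1}=0$ squares $1-e_n$, and a step with $B_{n+1}=1$ at most doubles it. So $1-e_{n+\ell}\le2^{2^\ell}(1-e_n)^{2^z}$, where $z$ counts the zeros among $B_{n+1},\dots,B_{n+\ell}$. Proposition \ref{prop:rate}, applied with the bits $1-B_i$, shows that for $\beta\in(0,1/2)$,
\begin{equation}\label{eq:high}
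e_n\ge1-2^{-2^{\beta n}}\quad\text{for all large $n$, a.s.\ on }\{e_\infty=1\}.
\end{equation}

\begin{proposition}\label{prop:lower}
If $X$ is nonsingular and $\Lambda$ is the set of all its atoms, then $Q_n(k)\ge e_n(k)$.
\end{proposition}
\begin{IEEEproof}
Condition on $S$ and $X_{S^c}$, and suppose $k$ is a pivot of $S$, witnessed by $\mathbf x$. Then $X_S$ has a density on $\R^S$. Moving the signal in the direction $\mathbf x$ fixes $Y^{k-1}$ and changes $Y_k$ at a constant nonzero rate. So the set of values of $X_S$ for which $Y_k=Y_k^*(Y^{k-1})$ meets each line in that direction in one point. By Fubini's theorem this set is null, and the MAP estimate is a.s.\ wrong.
\end{IEEEproof}

\subsection{Absorption of the Error Probability}
The core of the proof is a converse to Proposition \ref{prop:lower}: where the erasure probability vanishes, so does the error probability.

\begin{theorem}[Absorption]\label{thm:absorb}
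Let $X$ be any real random variable, let $\Lambda$ be a finite set with $\P(X\in\Lambda)>0$, and let $e_n$ be its erasure process. Let $\beta\in(0,1/2)$. Then a.s.\ on $\{e_\infty=0\}$, we have $Q_n\le2^{-2^{\beta n}}$ for all large $n$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:absorb}.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
Recall that $K_n$ is uniform on $[N]$. First take $\Lambda$ to be the set of all atoms, so that $e_0=\rho$. Proposition \ref{prop:lower}, \eqref{eq:high} and Fatou's lemma give
\[
\liminf_{n\to\infty}|\mathcal C_n|/N\ge\rho.
\]
Next, Theorem \ref{thm:absorb} and Fatou's lemma give
\[
\liminf_{n\to\infty}|\mathcal D_n|/N\ge\sup_{\Lambda\text{ finite}}\P(X\in\Lambda)=1-\rho.
\]
The sets $\mathcal C_n$ and $\mathcal D_n$ are disjoint for $n\ge1$, so both limits follow. For large $n$, the set $\{k:Q_n(k)\le2^{-\lambda n}\}$ contains $\mathcal D_n$ and is disjoint from $\mathcal C_n$. This proves the last assertion.\hfill$\blacksquare$

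\textbf{Remark: }If $0<\rho<1$, the first limit fails for $\beta>1/2$. Indeed, Proposition \ref{prop:lower} and \eqref{eq:erasure} give $Q_n\ge\rho^{2^{B_1+\dots+B_n}}$, so $|\mathcal D_n|/N\to0$ by the law of large numbers.

\section{Optimality of Partial Hadamard Compression with SC Decoding}\label{sec:SC}
We recall the scheme of \cite{Yuan}. Given a rate $R\le1$, let $\mathcal A$ index the $\lceil RN\rceil$ largest values of $Q_n(k)$. The encoder outputs $Y_{\mathcal A}$. For $k=1,\dots,N$, the SC decoder sets
\[
\widehat Y_k=\begin{cases}Y_k,&k\in\mathcal A,\\ Y_k^*(\widehat Y^{k-1}),&k\notin\mathcal A,\end{cases}
\]
and it returns $\widehat{\mathbf X}=\mathsf H_n^{-1}\widehat{\mathbf Y}$. It declares failure if the conditional distribution at some $k\notin\mathcal A$ has no atom.

\begin{theorem}\label{thm:SC}
Let $X$ be nonsingular with continuous weight $\rho<R$, and let $\beta\in(0,1/2)$. For all large $n$, the SC decoder fails to return $\mathbf X$ with probability at most $2^{-N^\beta}$. In particular, this probability is $O(N^{-p})$ for every $p>0$.
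\end{theorem}
\begin{IEEEproof}
We use the usual union bound, as in \cite{Ari09,Yuan}. Apply Theorem \ref{thm:main} with some $\beta'\in(\beta,1/2)$. For large $n$ we have $|\mathcal A^c|\le(1-R)N\le|\mathcal D_n|$, and hence $\mathcal A^c\subseteq\mathcal D_n$. At the first index $k$ where the decoder errs or declares failure, it knows $Y^{k-1}$ correctly, so a.s.\ $Y_k\ne Y_k^*(Y^{k-1})$. The probability in question is therefore at most
\[
\sum_{k\notin\mathcal A}Q_n(k)\le N2^{-N^{\beta'}}\le2^{-N^\beta}
\]
for large $n$.
\end{IEEEproof}

\section{Proof of the Absorption of the Error Probability}\label{sec:absorb}
We state three lemmas, deduce Theorem \ref{thm:absorb} from them, and then prove them in turn.

Let $\Lambda$ be as in Theorem \ref{thm:absorb}. Define the \emph{label} $Z_i$ to be $X_i$ if $X_i\in\Lambda$, and an erasure symbol $*$ otherwise. The vector $\mathbf Z=Z^N$ takes finitely many values, so
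\[
I_n(k):=I(\mathbf Z;Y_k|Y^{k-1})=H(\mathbf Z|Y^{k-1})-H(\mathbf Z|Y^k)
\]
is finite, whatever the distribution of $X$.

\begin{lemma}[Label Information]\label{lem:info}
The process $I_n$ is a nonnegative martingale, and
\begin{equation}\label{eq:fano}
(1-e_n)\log\frac1{1-Q_n}\le I_n+1.
\end{equation}
\end{lemma}

The other two lemmas hold for an arbitrary $W=\langle U|V\rangle$ with $U$ real.

\begin{lemma}[Anti-concentration]\label{lem:run}
If $\Pe(W)>0$ and $b$ consists of $\ell$ zeros, then
\[
1-\Pe(W^b)\le\big(2^\ell\,\Pe(W)\big)^{-1/4}.
\]
\end{lemma}

\begin{lemma}[Minimum Distance]\label{lem:dist}
If $b$ has length $\ell$ and contains $w$ ones, then
\[
\Pe(W^b)\le2^{2^\ell+1}\,\Pe(W)^{2^{w-1}}.
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:absorb}]

\textbf{Part 1: }Since $e_0<1$, \eqref{eq:erasure} gives $e_n<1$ for every $n$. Thus $\inf_n(1-e_n)>0$ on $\{e_\infty=0\}$. By martingale convergence, $\sup_nI_n<\infty$ a.s. Now \eqref{eq:fano} shows that $\sup_nQ_n<1$ a.s.\ on $\{e_\infty=0\}$.

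\textbf{Part 2: }Fix rational $\eta,\delta>0$, and let $E=\{\sup_nQ_n\le1-\eta\}$. Choose $\ell$ with $(2^\ell\delta)^{-1/4}<\eta$. If $Q_n\ge\delta$ and $B_{n+1}=\dots=B_{n+\ell}=0$, then Lemma \ref{lem:run} gives $Q_{n+\ell}>1-\eta$, so $E$ fails. Hence
\[
\P(E|\mathcal F_n)\le1-2^{-\ell}\quad\text{on }\{Q_n\ge\delta\}.
\]
By L\'evy's zero--one law, the left side tends to 1 a.s.\ on $E$. Therefore, a.s.\ on $E$, we have $Q_n<\delta$ for all large $n$. As $\eta$ and $\delta$ are arbitrary, Part 1 implies that $Q_n\to0$ a.s.\ on $\{e_\infty=0\}$.

\textbf{Part 3: }Lemma \ref{lem:dist}, applied to $W_n$ and $b=B_{n+1}\cdots B_{n+\ell}$, shows that $Q_n$ satisfies the hypothesis of Proposition \ref{prop:rate}. That proposition and Part 2 give the claimed rate.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:info}}
Write $g_n(k)=H(\mathbf Z|Y^k)$ for $0\le k\le N$. By \eqref{eq:rec} and the independence of the two halves of the signal, $g_{n+1}(2k)=2g_n(k)$. Therefore
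\[
I_{n+1}(2k-1)+I_{n+1}(2k)=g_{n+1}(2k-2)-g_{n+1}(2k)=2I_n(k),
\]
which is the martingale property. Mutual information is nonnegative.

Fix $n$ and $k$. The labels determine $S$ and $X_{S^c}$. If $k$ is not a pivot of $S$, two signals that agree outside $S$ and have the same $y^{k-1}$ also have the same $y_k$. For such a value of $\mathbf Z$, then, $Y_k$ is an affine function of $Y^{k-1}$. Call it $f(\mathbf Z,Y^{k-1})$, and set $f=0$ for the other values of $\mathbf Z$. If $\widetilde Y_k$ is a copy of $Y_k$ given $Y^{k-1}$, then
\[
\pi:=\P\big(Y_k=f(\mathbf Z,Y^{k-1})\big)\ge1-e_n(k),\qquad
\tilde\pi:=\P\big(\widetilde Y_k=f(\mathbf Z,Y^{k-1})\big)\le1-Q_n(k).
\]
The second bound holds because $\widetilde Y_k$ is independent of $\mathbf Z$ given $Y^{k-1}$. Now $I_n(k)$ is the relative entropy of the law of $(\mathbf Z,Y^{k-1},Y_k)$ with respect to that of $(\mathbf Z,Y^{k-1},\widetilde Y_k)$. By data processing, and because binary entropy is at most 1,
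\[
I_n(k)\ge\pi\log\frac{\pi}{\tilde\pi}+(1-\pi)\log\frac{1-\pi}{1-\tilde\pi}\ge\pi\log\frac1{\tilde\pi}-1.
\]
This proves \eqref{eq:fano}.\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:run}}
Let $M=2^\ell$. Take \iid\ triples $(U_i,\widetilde U_i,V_i)$, $i\in[M]$, where $(U_i,V_i)$ has the law of $(U,V)$ and $\widetilde U_i$ is a copy of $U_i$ given $V_i$. By \eqref{eq:block}, $W^b=\langle M^{-1/2}\sum_iU_i\,|\,\mathbf V\rangle$. Moreover, $\sum_i\widetilde U_i$ is a copy of $\sum_iU_i$ given $\mathbf V$. Put $\Delta_i=U_i-\widetilde U_i$. The two sides of \eqref{eq:copy} give
\[
\big(1-\Pe(W^b)\big)^2\le\P\Big(\sum_i\Delta_i=0\Big),\qquad q:=\P(\Delta_1\ne0)\ge\Pe(W).
\]

The $\Delta_i$ are independent and symmetric. Condition on their absolute values, and let $T$ be the number that are nonzero. The $T$ signs are then independent and fair. Among the sets of positive positions that make the sum zero, none contains another, since turning a minus into a plus strictly increases the sum. By Sperner's theorem, the sum vanishes with conditional probability at most $(T+1)^{-1/2}$. Since $T$ is binomial with parameters $M$ and $q$,
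\[
\P\Big(\sum_i\Delta_i=0\Big)\le\Big(\E\frac1{T+1}\Big)^{1/2}
=\Big(\frac{1-(1-q)^{M+1}}{(M+1)q}\Big)^{1/2}\le(Mq)^{-1/2}.
\]
The two displays together prove the lemma.\hfill$\blacksquare$

\textbf{Remark: }This is the step that fails over a finite field, where a sum always has an atom of mass at least the reciprocal of the field size.

\subsection{Proof of Lemma \ref{lem:dist}}
Use the notation of \eqref{eq:block}. Let $\widetilde{\mathbf U}$ be a copy of the whole vector $\mathbf U$ given $(L^{k-1},\mathbf V)$, and put $\widetilde{\mathbf L}=\mathsf H_\ell\widetilde{\mathbf U}$. Then $\widetilde L^{k-1}=L^{k-1}$ a.s., and $\widetilde L_k$ is a copy of $L_k$ given $(L^{k-1},\mathbf V)$. By \eqref{eq:copy},
\[
\Pe(W^b)\le\P(L_k\ne\widetilde L_k).
\]

If $L_k\ne\widetilde L_k$, then $\mathbf U-\widetilde{\mathbf U}$ witnesses that $k$ is a pivot of $\{i:U_i\ne\widetilde U_i\}$. By Proposition \ref{prop:pivot}, this set has at least $2^w$ elements. So at least one of $\mathbf U$ and $\widetilde{\mathbf U}$ differs from the vector of guesses $(U^*(V_i))_{i\in[M]}$ in at least $2^{w-1}$ positions.

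The pairs $(\mathbf U,\mathbf V)$ and $(\widetilde{\mathbf U},\mathbf V)$ have the same law. Under it, the guesses are wrong independently, each with probability $\Pe(W)$. A union bound over the two vectors and the at most $2^M$ sets of at least $2^{w-1}$ positions gives
\[
\P(L_k\ne\widetilde L_k)\le2\cdot2^M\,\Pe(W)^{2^{w-1}},
\]
as required.\hfill$\blacksquare$

\section{Conclusion and Future Works}\label{sec:concl}
The polarization theorem of \cite{Yuan} follows from the erasure recursion and three short estimates on the MAP error probability. It holds for every nonsingular source, with the exponent $1/2$ of binary polar codes at both extremes. The optimality of SC decoding follows with the same exponent.

Our use of the zero--one law is qualitative, so the proof gives no explicit block length for a prescribed gap $R-\rho$. Finding the true dependence is a natural next problem. Another concerns sources with a singular continuous component. Theorem \ref{thm:absorb} still bounds their fraction of predictable indices from below by the total atomic mass, but it does not determine that fraction.

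\appendix[Proof of Proposition \ref{prop:rate}]
Fix a path on which $T_n\to0$ and $(B_1+\dots+B_n)/n\to1/2$. The second condition holds a.s. If some $T_n$ is 0, so are all later terms, and we are done. Otherwise $G_n=\log\log(1/T_n)$ is defined for large $n$.

Fix $\ell$ with $1/2-2/\ell>\beta$. For all large $n$ we have $c_\ell\le T_n^{-1/4}$. With $w=B_{n+1}+\dots+B_{n+\ell}\ge0$, it follows that
\[
T_{n+\ell}\le T_n^{\,2^{w-1}-1/4}\le T_n^{\,2^{w-2}},\qquad\text{so}\qquad G_{n+\ell}\ge G_n+w-2.
\]
Summing along each residue class modulo $\ell$ gives
\[
G_n\ge B_1+\dots+B_n-2n/\ell-O(1),
\]
where the constant depends on the path and on $\ell$, but not on $n$. Hence $G_n\ge\beta n$ for all large $n$, which is the claim.\hfill$\blacksquare$

\end{document}
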